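\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^2}

\title{Simplified trisections of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a closed oriented $4$--manifold admits a simplified $(3,1)$--trisection if and only if it is obtained from $S^1\times S^3$ either by surgery along one loop or by connected sum with two copies of $\pm\CP$. This answers the question of Baykur and Saeki on simplified trisections of genus three for all manifolds that are not simply connected. It also implies that no exotic $4$--sphere has such a trisection.
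\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a closed connected oriented $4$--manifold. Gay and Kirby \cite{GK} showed that $X$ has a trisection, which can be described by a generic map into the plane. Baykur and Saeki \cite{BS1,BS2} showed that the critical values of this map can be arranged in disjoint nested circles. Such a trisection is called \emph{simplified}.

Trisections of genus two were classified by Meier and Zupan \cite{MZ}, and Hayano \cite{H} gave an elementary proof for simplified ones. In genus three, infinitely many manifolds appear, among them Pao's manifolds $L_n$ and $L_n'$ \cite{P}. Baykur and Saeki \cite{BS2} asked which manifolds admit simplified trisections of genus three. Meier \cite{M} conjectured that the known examples are the only ones, even for general trisections. This has been proved for Farey diagrams by Aranda and Moeller \cite{AM}, and by Aranda and Zupan \cite{AZ} for trisections that are weakly reducible or contain a dependent triple. These hypotheses require certain compressing curves of different handlebodies to be disjoint.

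Our main result, Theorem~\ref{main}, determines the manifolds with simplified $(3,1)$--trisections, without any such hypothesis. It settles the question of Baykur and Saeki except for simply connected manifolds with $b_2=3$, which we do not treat. The proof studies the monodromies between consecutive critical circles. The inner one is a multitwist on a surface of genus two, the outer one preserves a slope on a torus, and we analyze the vanishing cycles that can lie between them.

Definitions and the main theorem are given in \S\ref{s2}, the proof in \S\ref{s3}, and some consequences in \S\ref{s4}.

We work in the smooth category. The Dehn twist along a curve $x$ is denoted by $t_x$. Algebraic and geometric intersection numbers are denoted by $x\cdot x'$ and $i(x,x')$.

\section{Simplified trisections}\label{s2}

\begin{dfn}
A \emph{simplified $(g,k)$--trisection} is a stable map $X\to\R^2$ whose singular set is mapped injectively onto $g+1$ nested circles, as follows. The outermost circle consists of definite folds. The others are indefinite, and the genus of the connected fiber increases by one as each of them is crossed inward. The innermost $g-k$ circles have three cusps each, and the others have none.
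\end{dfn}

In this situation $\chi(X)=2+g-3k$, and $\pi_1(X)$ is generated by $k$ elements.

\begin{ex}\label{known}
For $n\ge0$, let $L_n$ and $L_n'$ be the results of the two surgeries along a loop representing $n\in\pi_1(S^1\times S^3)$. For $n=1$ we get $S^4$, and for $n=0$ the connected sums of $S^1\times S^3$ with the $S^2$--bundles over $S^2$. These manifolds and $(S^1\times S^3)\sharp(\pm\CP)\sharp(\pm\CP)$ admit simplified $(3,1)$--trisections \cite{BS2}.
\end{ex}

Let $\Sigma$ be a closed surface of genus two. For a non-separating curve $x$, let $V(x)$ be $\Sigma\times[0,1]$ with a $2$--handle attached along $x$, and let $T(x)$ be its torus boundary. Filling $T(x)$ along a slope $y$ gives a handlebody $H(x,y)$. Curves $x,x'$ are \emph{dual} if $i(x,x')=1$. In that case the complement of $x\cup x'$ identifies $T(x)$ with $T(x')$. We call this identification the \emph{transport}.

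Consider a simplified $(3,1)$--trisection, and let $\Sigma$ be a fiber of genus two. The vanishing cycles $a_0,a_1,a_2$ of the innermost circle meet pairwise once. Their neighborhood compresses to a pair of pants $P\subset\Sigma$, with boundary curves $\delta_1,\delta_2,\delta_3$. By \cite[\S3]{H}, for a suitable orientation the monodromy around this circle is
\begin{equation}\label{mu}
\mu=t_{\delta_1}^2t_{\delta_2}^{-1}t_{\delta_3}^2.
\end{equation}
The handles given by $a_0$ and $a_1$ cancel, and $a_2$ passes once over and once under the cancelled tube. Hence the part of $X$ inside the second circle is $\Sigma\times D^2$ with a $2$--handle attached along a knot $K$. This knot has the blackboard framing of a one-crossing diagram in $P$, whose two lobes are parallel to $\delta_1$ and $\delta_3$. On homology, $\mu(z)=z+(\delta\cdot z)\delta$, where $\delta=[K]$.

\begin{dfn}
A \emph{$3$--circuit} consists of such a pair $(K,\mu)$, curves $x_i$ $(i\in\Z)$ with $x_i$ dual to $x_{i+1}$ and $x_{i+3}=\mu(x_i)$, and a slope $y$ on $T(x_0)$. The slope must be invariant under the \emph{outer monodromy} $\nu$, which is the transport from $x_0$ through $x_1,x_2$ to $x_3$, followed by $\mu^{-1}$. A \emph{$4$--circuit} is defined in the same way, with $x_{i+4}=x_i$ and no knot.
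\end{dfn}

The second and third circles of the trisection give a $3$--circuit \cite[Theorem~3.4]{H}. Conversely, a circuit determines a closed manifold $X$ with cyclic fundamental group. Transport $y$ to every $T(x_i)$ and put $H_i=H(x_i,y)$. Attach the products $H_i\times[0,1]$ to $\Sigma\times D^2$ with its $2$--handle, and fill each remaining sector with $S^1\times D^3$. The fillings are unique because every diffeomorphism of $\sharp^kS^1\times S^2$ extends over $\natural^kS^1\times D^3$ \cite{LP}.

If $\delta_3$ is trivial, then $K$ is a simple curve $d$ with framing $\pm1$, and $\mu=t_d$ comes from a Lefschetz singularity. By the sink and unsink moves \cite{L}, $4$--circuits give the same manifolds as $3$--circuits with $\mu=t_d$ and $d$ dual to $x_0$.

\begin{thm}\label{main}
A closed connected oriented $4$--manifold admits a simplified $(3,1)$--trisection if and only if it is diffeomorphic to $L_n$ or $L_n'$ for some $n\ge0$, or to $(S^1\times S^3)\sharp(\pm\CP)\sharp(\pm\CP)$.
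\end{thm}

We use two further known results. First, a manifold with a trisection of genus two, balanced or not, is $S^2\times S^2$ or a connected sum of copies of $S^4$, $S^1\times S^3$ and $\pm\CP$ \cite{MZ,MSZ}. Second, a knot of non-zero winding number in a solid torus that has a non-trivial solid torus surgery is a $0$-- or $1$--bridge braid \cite{G}; these surgeries are listed in \cite{B}.

\section{Proofs}\label{s3}

Call a manifold \emph{standard} if it is obtained from $S^4$ or $S^1\times S^3$ by surgeries along loops and connected sums with $\pm\CP$. We will show that every circuit gives a standard manifold.

\begin{lem}\label{trace}
For a $3$--circuit, put $m_i=\delta\cdot x_i$.
\begin{enumerate}
\item It is impossible that exactly one of $m_0,m_1,m_2$ is odd.
\item If all $|m_i|\ge2$, then all $|m_i|=2$. Orienting the curves so that $m_i=2$, we then have $x_i\cdot x_{i+1}=-1$ for all $i$.
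\end{enumerate}
For a $4$--circuit, $|(x_1\cdot x_3)(x_2\cdot x_4)|\le4$.
\end{lem}

\begin{proof}
Choose orientations with $x_0\cdot x_1=x_1\cdot x_2=1$, and put
$$\eta=x_2\cdot x_3,\qquad r=m_0+\eta m_1+m_2+m_0m_1m_2.$$
Then $r$ is the Pfaffian of the intersection matrix of $\delta,x_0,x_1,x_2$. The transport from $x$ to $x'$ is $z\mapsto z-(z\cdot x')(x\cdot x')x$. If $r\ne0$, the classes $\delta+m_0x_1$ and $x_2+(\eta+m_0m_2)x_1$ form a rational basis of $x_0^\perp/x_0$. In this basis $\nu$ has diagonal entries $1+\eta r(r-m_0)$ and $1+\eta m_0r$, so its trace is $2+\eta r^2$. Since $\nu$ preserves a slope, $r\in\{0,\pm2\}$.

This gives (1) and the first part of (2). With the orientations in (2), the Pfaffian is $2(4+\sum_{i=0}^2x_i\cdot x_{i+1})$, which gives the rest. Finally, if $m_0=\pm1$, then $(x_0\cdot x_2)(x_1\cdot x_3)=m_0r+\eta-1$.
\end{proof}

Put $Y=V(x_1)\cup_\Sigma V(x_3)$. The \emph{diagonal} $H_1\cup H_3\supset Y$ cuts $X$ into two halves; compare \cite{IN}. Each half consists of a collar of the diagonal, one $2$--handle, and $S^1\times D^3$. One of the two handles is attached along $x_2\subset Y$ with the surface framing. The other is attached along $K$, or along $x_4$ for a $4$--circuit. Indices may always be shifted.

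\begin{lem}\label{crit}
The manifold $X$ is standard in each of the following cases.
\begin{enumerate}
\item It is given by a $4$--circuit with diagonal $\sharp^kS^1\times S^2$, $k\ge0$.
\item A non-separating curve $e$, different from the $x_i$, is disjoint from all $x_i$ and from $K$, and $\nu\ne1$.
\item There is such a curve $e$, and $\nu=1$. Moreover, some proper arc in $\Sigma\setminus e$ misses $x_1$ and meets $x_3$ once, so that cutting $Y$ along $e\times[0,1]$ gives a solid torus, and one of the two attaching knots has winding number $w\in\{1,2,3,4\}$ in it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Capping a half with $\natural^kS^1\times D^3$ gives a manifold with a trisection of genus two. It has the form $W\sharp(\sharp^bS^1\times S^3)$, with $W$ standard and simply connected. The core of the cap carries the fundamental group. After Nielsen moves and an isotopy, it consists of $b$ standard loops and $k-b$ trivial ones. So the half is the connected sum of $W$ and of $\natural^kS^1\times D^3$ surgered along part of a free basis.

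By \cite{LP}, $X$ is therefore obtained from $\sharp^kS^1\times S^3$ by surgeries along loops and sums with the manifolds $W$. If $k=2$, at least one surgery occurs because $\pi_1(X)$ is cyclic, and the first surgery removes a summand.

(2) Here $\nu$ is a non-zero power of $t_e$, so $y=e$. Thus $e$ compresses in all three handlebodies of the genus three trisection. Hence $X$ is the sum of $S^1\times S^3$ and a manifold with a trisection of genus two.

(3) Surgery on either knot gives a solid torus. As $\nu=1$, the two new meridians agree. For framing $n$ and winding number $w$, the new meridian has coordinates $(n,w^2)$, so the knots have the same $w$ and $n$.

For $w\le3$, both are torus knots $T(w,q)$, with $n=wq\pm1$ if $w>1$. For $w=4$, we also have the $(2,4q\pm1)$--cables of $T(2,q)$, with $n=8q\pm1$, whereas the torus knots have $n\equiv\pm3\pmod 8$. Hence $(w,n)$ determines the framed knot. So $X$ is also given by the $4$--circuit $(x_1,x_2,x_3,x_2)$, and (1) applies to its diagonal $H_2\cup H_4$.
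\end{proof}

We represent $\Sigma$ as the double cover of a sphere with six marked points. Non-separating curves correspond to arcs joining two marked points, and we use the same letters for both. Dual curves correspond to arcs with disjoint interiors and exactly one common endpoint. A separating curve $z$ corresponds to a circle with three marked points on each side. We write $\iota_z$ for the twist along this circle, so that $\iota_z^2=t_z$.

\begin{lem}\label{moves}
In a $4$--circuit, we may replace $x_4$ by $g(x_4)$ without changing $X$ in the following cases.
\begin{enumerate}
\item $g=t_z^{\pm1}$, with $z$ separating and disjoint from $x_1\cup x_3$.
\item $g=\iota_z^{\pm1}$, where $x_1,x_3$ are dual and $z$ bounds their neighborhood.
\item $g=t_{x_3}^\epsilon t_{x_1}^\epsilon$, where $\epsilon=\pm1$ and $t_{x_1}^\epsilon(x_4)$ is dual to $x_3$.
\end{enumerate}
\end{lem}

\begin{proof}
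In each case the framed knot changes by an isotopy in the diagonal. In (1), $g$ extends to a twist along a sphere that cuts the diagonal into two manifolds of Heegaard genus at most one. These have circle actions with fixed points, so the twist is isotopic to the identity. In (2), $g$ extends to a diffeomorphism supported in a ball. In (3), we slide the knot over two disks on opposite sides of $\Sigma$, and the two changes of framing cancel.
\end{proof}

\begin{lem}\label{four}
Every $4$--circuit gives a standard manifold.
\end{lem}

\begin{proof}
Each of the following cases applies equally to the pair $x_2,x_4$.

\emph{Case 1: $x_1=x_3$.} Lemma~\ref{crit}(1) applies.

\emph{Case 2: $x_1,x_3$ are disjoint and distinct.} Then $Y$ is a connected sum of two solid tori, and both transports match their meridians $e$. The diagonal is a sum of two lens spaces of order $|y\cdot e|$. We are done if $|y\cdot e|\le1$. Otherwise $\nu$ preserves two slopes, so $\nu=\pm1$.

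Up to $t_{x_1}$ and $t_{x_3}$, a common dual of $x_1,x_3$ is determined by the arc disjoint from all three that joins the remaining two marked points. Collapse $x_1$ and $x_3$ to points. The pure mapping class group of the resulting sphere with four marked points acts transitively on these arcs. It is free on two twists $\iota_z,\iota_{z'}$, and the stabilizer of the arc given by $x_2$ is generated by $\iota_z\iota_{z'}$. The image of the stabilizer in $\Z_2*\Z_2$ has index two, so the moves of Lemma~\ref{moves}(1) have two orbits.

Using also Lemma~\ref{moves}(3), we get $x_4=t_{x_1}^n(x_2)$ or $x_4=t_{x_1}^n(x^*)$, where $x_1,x_2,x_3,x^*$ form an embedded quadrilateral with one marked point on each side. For $n=0$ we have $\nu=\pm1$: the quadrilateral has a second invariant slope $e'$, coming from its other pair of sides, with $|e\cdot e'|=2$. Changing $n$ multiplies $\nu$ by a power of $t_e$. Hence $n=0$.

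It remains to treat the quadrilateral. Apply $t_{x_1}t_{x_3}$ to the whole circuit, and undo its effect on $x_2,x_4$ by Lemma~\ref{moves}(3). This replaces $y$ by $t_e(y)$. We can apply $t_{e'}$ in the same way. The Euclidean algorithm now makes $|y\cdot e|$ and $|y\cdot e'|$ equal, in which case both are $1$, or makes one of them zero. Lemma~\ref{crit}(1) applies.

\emph{Case 3: $x_1,x_3$ are dual.} Then $Y\cong T^2\times[0,1]$. Formula \eqref{mu}, applied on the torus to the triples $x_1,x_2,x_3$ and $x_3,x_4,x_1$, gives $\nu=t_u^\alpha t_{u'}^\beta$ with $\alpha,\beta\in\{0,\pm1,\pm4\}$. The diagonal is a lens space of order $|\alpha|(y\cdot u)^2=|\beta|(y\cdot u')^2$.

This order is zero if $\alpha\beta=0$, or if $u=u'$ and $\alpha+\beta\ne0$. If $u=u'$ and $\alpha=-\beta\ne0$, use Lemma~\ref{crit}(3) with $e=u$ and $w\le2$. Otherwise the trace of $\nu$ gives $\alpha\beta(u\cdot u')^2=4$. If $|u\cdot u'|=2$, then $y=(u\pm u')/2$, and the diagonal is $S^3$.

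We are left with, say, $|\alpha|=4$, $\beta=\alpha/4$ and $|u\cdot u'|=1$. The arcs $x_1,x_2,x_3$ form a triangle with the arc $u$ on one side. The arc $x_4$ starts at the common endpoint of $x_1,x_3$, and is determined by $(u',\beta)$ up to the move of Lemma~\ref{moves}(2). The slope $u'$ is realized by an arc lying on the same side of the triangle as $u$. This arc is disjoint from $x_2$, so its outer monodromy preserves a slope, and its exponent must be $\alpha/4$. Thus we are reduced to Case~2.

\emph{Case 4: the arcs $x_1,x_3$ form an embedded circle.} The arcs $x_2,x_4$ start on this circle. We may assume that they lie on the same side, which contains two or three marked points, since otherwise $i(x_2,x_4)\le1$. Lemma~\ref{moves}(3) lets us carry the foot of $x_4$ around the circle in either direction. With two marked points, this achieves $i(x_2,x_4)\le1$.

With three marked points, $x_2,x_4$ determine slopes $u,u'$ in the one-holed torus over that side. For $j=2,4$, the curves $x_1,x_3$ differ by the square of a twist along a curve disjoint from $x_j$, which represents the corresponding slope in $T(x_j)$. Hence $\nu=\pm t_u^{\pm2}t_{u'}^{\pm2}$, and so $|u\cdot u'|\le1$. After carrying the foot around, $x_2,x_4$ are equal, disjoint or dual.

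\emph{Case 5: the arcs $x_1,x_3$ cross once and have no common endpoint.} Their complement is a disk with two marked points, joined by an arc $e$. A common dual joins neighboring ends of the cross. Call it \emph{near}, \emph{middle} or \emph{far} according as it encloses $0$, $1$ or $2$ marked points together with the two arms that it joins.

If $x_2$ or $x_4$ is near, their interiors are disjoint and an earlier case applies. If both are far, Lemma~\ref{crit}(2) or (3) applies, with $w=3$. For the remaining possibilities, note three facts: a far arc is homologous to the near arc plus $\pm2e$; middle arcs with given ends differ by powers of $t_e$; and a middle arc has intersection number $\pm2$ with $e$. It follows that either the interiors of $x_2,x_4$ are disjoint or $|x_2\cdot x_4|\ge3$. The latter contradicts Lemma~\ref{trace}, since $|x_1\cdot x_3|=2$.

\emph{Case 6: $i(x_1,x_3)\ge3$ and $i(x_2,x_4)\ge3$.} The graphs $x_1\cup x_3$ and $x_2\cup x_4$ meet in $n$ marked points, $1\le n\le4$, and remain connected when these are deleted. So they lie on opposite sides of a circle through these points. For $n\ge2$, the lower bounds leave only the following possibilities, up to a shift of indices.
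\begin{itemize}
\item $n=2$. Each side has two marked points. The arcs $x_1,x_3$ have the same ends, and both separate the two points on their side. Each of $x_2,x_4$ ends at a point on the other side.
\item $n=3$. The arcs $x_1,x_3$ have a common end and cross once, enclosing the only point on their side. On the other side, $x_4$ separates the two points and $x_2$ ends at one of them.
\item $n=4$. Each pair crosses twice, enclosing the only point on its side.
\end{itemize}
On a side with two points, the arcs are obtained from equal or disjoint arcs by twisting one of them along the arc joining these points. On a side with one point, the enclosed branch point makes the signs of the intersections in $\Sigma$ agree. In all cases the algebraic and geometric intersection numbers agree up to sign. This contradicts Lemma~\ref{trace}.

If $n=1$, one side, say that of $x_2\cup x_4$, has exactly two marked points, joined by an arc $e$. Then $x_4=t_e^k(x_2)$, and $\nu=t_u^kt_{u'}^{-k}$, where $u,u'$ are the slopes of $x_1,x_3$ on the other side. The trace is $2+k^2(u\cdot u')^2$, so $u=u'$. Hence $x_3=\iota_z^l(x_1)$, where $z$ encloses $x_2\cup x_4$. By Lemma~\ref{moves}(1) we may take $l=0$ or $1$, which is Case~1 or Case~4.
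\end{proof}

We turn to $3$--circuits.

\begin{lem}\label{uncross}
\begin{enumerate}
\item If some $x_i$ is disjoint from $K$, then $X$ is standard.
\item Let $z$ be $x_0$ or a separating curve disjoint from $x_0$. Suppose that $z\cap P$ is a single arc, which joins $\delta_1$ to $\delta_3$ or separates them. Then, without changing $X$ or $x_0,\dots,x_3$, we may replace $K$ by a simple curve with framing $\pm1$, homologous to $\delta+[z]$ modulo $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $i=0$. Then $x_3=x_0$ and $Y\cong T^2\times[0,1]$, and $K$ has a one-crossing diagram on this torus. Place the cancelling tube of $x_1,x_3$ at the crossing. As in \S\ref{s2}, $K$ becomes a common dual $x_4$ with the surface framing. Lemma~\ref{four} applies.

(2) The curve $z$ bounds a disk in $V(x_0)$, which meets $K$ only in the two strands at the crossing. Push the lower strand across this disk, so that it runs along the rest of $z$. This removes the crossing and changes the blackboard framing by one.
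\end{proof}

The next two lemmas use the following observation. Suppose that $\mu$ is a power of a single twist, and draw $x_0=\mu^{-1}(x_3)$ by twisting in a collar. Recall that
$$i(t_c^n(a),b)\ge|n|\,i(a,c)\,i(b,c)-i(a,b)$$
\cite[Proposition~3.4]{FM}. Hence at most one crossing of the arcs $x_0,x_2$ can be removed. Such a crossing comes first on both arcs from the common endpoint $v$ of $x_2,x_3$, and $v$ takes its place. The arc $x_1$, being dual to both, meets the resulting graph only at marked points.

Suppose that $\mu$ makes two full turns in the collar on the sphere. Then any two strands of $x_0$ and $x_2$ crossing the collar form a circle around it. After the removal this circle contains at most one marked point. Therefore
\begin{equation}\label{loop}
\text{if $x_0$ and $x_2$ cross the collar, then $x_1$ crosses it at most once.}
\end{equation}

\begin{lem}\label{nonsep}
If $\mu=t_d$ or $t_d^4$, with $d$ non-separating, then $X$ is standard.
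\end{lem}

\begin{proof}
Let $p,q$ be the ends of the arc $d$, let $D$ be a small disk around $d$, and put $k_i=i(x_i,d)$. First let $\mu=t_d$. By Lemmas~\ref{four} and \ref{uncross}(1), we may assume that all $k_i\ge2$.

We claim that, along the closed arc $d$, no point of $x_i$ lies strictly between two points of a neighbor $x_{i\pm1}$. Otherwise, by symmetry, we may assume that a point of $x_3$ lies between two points of $x_2$. The corresponding strand of $x_0$ goes around $p$, back through the middle of $D$, and around $q$. With the two strands of $x_2$, it forms a small loop around $p$ and a small loop around $q$, joined by a path. If a chosen strand of $x_2$ ends at $p$ or $q$, that loop is replaced by a path to the point.

If $v\in\{p,q\}$, all intersections in $\Sigma$ lie in the twisting annulus with the same direction of twisting, and none is removed. Otherwise a removed crossing, being first on both arcs, can affect this subgraph only as the outer crossing of a loop. So $x_1$ meets $d$ at most at one endpoint, contrary to $k_1\ge2$. This proves the claim. In particular, no $x_i$ joins $p$ to $q$, and no common endpoint of neighbors is $p$ or $q$.

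Let $\xi_i=\xi_{i+3}$ be the part of $x_i$ outside $D$. The three systems can be made disjoint, uniquely up to the order of parallel arcs. Call $x_i$ \emph{two-sided} if its neighbors lie on opposite sides of it along $d$. Since $\mu$ reverses $d$, an even number of $x_0,x_1,x_2$ are two-sided.

Suppose that $x_0$ and $x_1$ are two-sided. Then each end of $\xi_2$ on $\partial D$ can be moved past all the upper ends, or all the lower ends, of $\xi_0\cup\xi_1$ by permuting parallel arcs. Apply this to an arc of $\xi_2$ that ends at a marked point. We see that $\xi_0$ and $\xi_1$ each have a single upper end, say, on arcs leading to that point. Their lower ends then lie on arcs leading to different points. A second end of $\xi_2$ can pass neither pair, a contradiction.

Hence no $x_i$ is two-sided, and the ends of the $\xi_i$ can be placed in three disjoint intervals of $\partial D$. The $\xi_i$ lie in three disks based on these intervals, which meet only at the common endpoints of the $x_i$. There are two possibilities.
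\begin{itemize}
\item[(a)] The three arcs have one common endpoint. Since $k_i\ge2$, each disk contains one of the three remaining marked points.
\item[(b)] The three arcs have three distinct common endpoints, and only one marked point remains.
\end{itemize}
In both cases $x_i$ lies in a disk with at most two interior marked points, which $d$ enters along one arc. So $x_i$ either goes once around the end of this arc, or is obtained from an arc disjoint from $d$ by twisting the two points. In either case $|m_i|=k_i$. By Lemma~\ref{trace}(2), all $k_i=2$.

Thus each $\xi_i$ consists of two arcs from $\partial D$ to marked points. Let $N_i$ be the number of marked points between the arcs of $\xi_i$ and $\xi_{i+1}$ that lead to their common endpoint, on the side away from the third interval. With $m_i=2$, we have $x_i\cdot x_{i+1}=-(-1)^{N_i}$: the sign is $-1$ for parallel arcs, and each enclosed branch point reverses it. In (a), $\sum N_i=3$, contrary to Lemma~\ref{trace}(2). In (b), all $N_i=0$. This leaves a single configuration, which we call \emph{exceptional}.

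Next let $\mu=t_d^4$. By \eqref{loop} and Lemma~\ref{uncross}(1), we may assume that $k_0=1$. Lemma~\ref{uncross}(2) replaces $K$ by an arc with the same ends as $x_0$. The new circuit is not exceptional, so $X$ is standard.

Finally, we treat the exceptional configuration. On a sphere, draw a triangle with sides $b_0,b_1,b_2$. From an interior point draw three arcs $a_j$ ending outside it, with $a_j$ crossing only $b_{j+1}$, once. Mark the seven endpoints and one further point outside. In the double cover, of genus three, the pairs of disjoint curves
$$\dots,(a_j,b_j),\ (a_{j+1},b_j),\ (a_{j+1},b_{j+1}),\dots$$
define a cyclic sequence of compression bodies. Together with an invariant slope on their torus boundaries, it determines a $4$--manifold. Either family of curves can serve as the vanishing cycles of the innermost circle. Taking the $a_j$ gives the exceptional circuit or its mirror image. Taking the $b_j$ gives $\mu=t_d^{\pm4}$ with $d$ non-separating, since the triangle encloses one marked point. That case has just been settled.
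\end{proof}

\begin{lem}\label{sep}
If some $\delta_j$ is an essential separating curve $s$, then $X$ is standard.
\end{lem}

\begin{proof}
Here $\mu$ is $t_s$, $t_s^4$, $t_dt_s^2$ or $t_d^4t_s^{-1}$. Let $E,E'$ be the disks bounded by the circle $s$. In the last two cases, $d$ is an arc in $E$, and $P$ lies over $E$. Each component of $x_i\cap E$ has a slope in the one-holed torus over $E$, and we give $d$ the slope $\infty$. Slopes belonging to neighboring arcs have determinant at most one, except that it may be two for the components at the common endpoint.

Suppose that $x_0$ misses $s$ but meets $K$. If $\mu=t_dt_s^2$, the lobe $s$ of $K$ bounds a disk in $V(x_0)$. Then $K$ is isotopic to $d$ with framing $\pm1$, and Lemma~\ref{nonsep} applies. If $\mu=t_d^4t_s^{-1}$ and $x_0$ has integer slope, use Lemmas~\ref{uncross}(2) and \ref{nonsep}. A non-integer slope, say in $(0,1)$, is impossible, since $x_1$ would have slopes in $[0,1]$ and $x_2$ in $[4,5]$.

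Now let all $x_i$ cross $s$. Parametrize the slopes on each side by $\R/\Z$, compatibly with the cyclic order of disjoint arcs along $s$. A point of $x_i\cap s$ determines a pair $(\alpha,\beta)\in\R^2/\Z(1,1)$. Here $\alpha$ and $\beta$ lift its slopes in $E$ and $E'$, and $\alpha-\beta$ records the twisting along $s$. The twist $t_s$ adds $2$ to $\alpha-\beta$, and $t_d$ weakly increases $\alpha$. For two points of the same arc or of neighboring arcs, disjointness gives
\begin{equation}\label{mono}
(\Delta\alpha+n)(\Delta\beta+n)\ge0\qquad\text{for all }n\in\Z.
\end{equation}
So $\alpha-\beta$ changes by at most one at each step. This excludes $t_s^4$ and $t_dt_s^2$.

If $\mu=t_s$, each $x_i$ crosses $s$ once by \eqref{loop}. Choose lifts with $\Delta\alpha,\Delta\beta\in[0,1]$ at each of the three steps. The two sums are integers differing by two, so the slope is constant on one side. The arc $e$ of this slope misses all $x_i$, and the $x_i$ share an endpoint on that side. Their other endpoints are distinct, so $\nu$ transposes two of the four branch points of the torus. Hence $\nu\ne1$, and Lemma~\ref{crit}(2) applies.

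The same argument treats $\mu=t_d^4t_s^{-1}$ when $x_0$ misses $d$. Indeed, then $x_3=t_s^{-1}(x_0)$, and $e$ either lies in $E'$ or equals $d$.

It remains to consider $\mu=t_d^4t_s^{-1}$ when all $x_i$ meet $d$. Call a point of $x_i\cap s$ \emph{finite} or \emph{infinite} according to its slope in $E$. Lift the finite points so that $\alpha$ lies in a fixed open interval $I$ of length one. Choose a finite point on each $x_i$, periodically. The three increments of the slope in $E$ add up to $4$, so one of them equals $2$ and occurs at a common endpoint. The three increments of $\beta$ lie in $[-1,1]$ and add up to $2$.

Call $x_i$ \emph{wide} if it has an infinite point, or two finite points whose values of $\beta$ differ by one. Suppose first that no $x_i$ is wide. The lifts to $\Sigma$ of the points of $x_i\cap s$ form two antipodal clusters, and on both sides of $s$ every subarc joins one cluster to the other. So $x_i$ crosses $d$ always in the same direction.

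Since $\delta=\pm2d$, Lemma~\ref{trace}(2) shows that each $x_i$ crosses $s$ once. The three arcs then share an endpoint in $E$, and the slope increments are $2,2,0$ in some order. Their endpoints in $E'$ are distinct, so each $\Delta\beta$ lies in $(0,1)$. Thus the side $E'$ contributes the same number to each $x_i\cdot x_{i+1}$, while $E$ contributes $\pm2,\pm2,0$. This contradicts Lemma~\ref{trace}(2).

So suppose that $x_2$ is wide, and let $\beta_i$ be the value at any finite point of $x_i$. Comparing the points that make $x_2$ wide with $x_1$ and $x_3$ in \eqref{mono}, we get $\beta_3-\beta_1\le1$. Hence $\beta_1-\beta_0=1$. The finite points of $x_0,x_1$ therefore lie on components of the same slope in $E'$, with those of $x_1$ before those of $x_0$. An infinite point of $x_2$, lifted to the right end of $I$, has $\beta=\beta_3=\beta_1+1$. It comes after the finite points of $x_3$ and before those of $x_1$.

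The same statements hold for every wide arc. Not all three arcs are wide, since the increments of $\beta$ add up to $2$. It follows that all components of $x_0$ and $x_1$ in $E'$ have the same slope, and that all points of $x_1$ precede all points of $x_0$. Components of equal slope are nested unless both end at a marked point. Hence $x_0,x_1$ cross $s$ once and share an endpoint $B\in E'$.

The slope increments now show that $x_2$ joins the two ends of $d$, has no other finite components in $E$, and that the slopes of $x_1,x_3$ differ by $3$. The arc $x_2$ has no infinite point, since an end of a loop around $B$ cannot lie both before and after arcs leading to $B$. So $x_2\cap E'$ is one loop around $B$, and the arc $e$ joining the other two points of $E'$ misses all $x_i$.

Going from $e$ to $x_2$, and then along $x_2$ to the end of $x_3$, gives the arc required in Lemma~\ref{crit}(3). In homology, $x_1=u+e$ and $x_3=u+3d-e$ for some $u$ dual to $d$. The relation $3d=2e$ shows that $K$ has winding number $4$. Lemma~\ref{crit}(2) or (3) applies.
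\end{proof}

\begin{lem}\label{theta}
Suppose that $\delta_1,\delta_2,\delta_3$ are all non-separating. Then some $x_i$ is one of the $\delta_j$ or satisfies the hypothesis of Lemma~\textup{\ref{uncross}(2)}.
\end{lem}

\begin{proof}
Take disjoint disks $D_j$ around the arcs $\delta_j$. A component of $x_i$ outside these disks that joins $D_j$ to $D_k$ is a \emph{$jk$--strand}. Disjoint strands cannot be of types $jj$ and $kl$ with $k,l\ne j$. This restriction applies to all the $x_i$ together.

For $\{j,k,l\}=\{1,2,3\}$, let $Q_j$ be the complement of $D_k\cup D_l$. It has two holes $k,l$ and two marked points. Each component of $x_i\cap Q_j$ that meets $D_j$ has a finite \emph{$j$--slope}, which we also assign to its strands. We normalize so that $t_{\delta_j}$ adds one, and so that the components of integer slope are the \emph{folds}. A fold is either a \emph{leg}, running straight from a hole to a marked point, or a \emph{loop} around such a leg. In the absence of $jj$--strands, the only other components meeting $D_j$ are \emph{passages} from one hole to the other, of half-integer slope.

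The following rules hold for components of one arc or of neighboring arcs.
\begin{itemize}
\item[(R1)] No integer lies strictly between two $j$--slopes, and folds from different holes have equal slopes. The only exceptions concern two legs at the common endpoint. Their slopes differ by one if their holes differ, and may differ by two if their holes agree.
\item[(R2)] The $jk$--strands are linearly ordered so that their $j$--slopes weakly increase and their $k$--slopes weakly decrease. The same holds, with $\{j,k\}=\{1,3\}$, for passages in $Q_2$.
\item[(R3)] Two folds with the same slope and hole are nested, unless both are legs.
\item[(R4)] Suppose that two neighbors have only folds in $Q_j$, one from hole $k$ and the other from hole $l$. Then all these folds have the same slope, or the common endpoint lies in $D_j$ and one of the arcs has only its leg there.
\end{itemize}
The first three are the usual properties of disjoint arcs in a four-holed sphere, and (R4) follows from (R1).

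Call $x_i$ \emph{$j$--narrow} if it meets $D_j$ and all its $j$--slopes equal one integer. A \emph{jump over $n$} is a pair $x_i,x_{i+1}$ with legs at the common endpoint whose slopes pass from $n\mp1$ to $n\pm1$, in the direction in which $\mu$ moves slopes. By (R1), all their other components meeting $D_j$ are folds of slope $n$ from the same hole. Since $\mu$ adds $2,-1,2$ to the three slopes, (R1) also gives:
\begin{itemize}
\item[(R5)] If all $x_i$ meet $D_j$, then every integer is the slope of a $j$--narrow arc or is jumped over.
\end{itemize}
In particular, suppose that all $x_i$ meet $D_1$ and that $x_0$ has a $1$--slope in $(0,1)$. Then
\begin{equation}\label{big}
\begin{gathered}
\text{$x_1,x_2$ are $1$--narrow with slopes $1,2$,}\\
\text{or they jump in $Q_1$ and one of them has only its leg there.}
\end{gathered}
\end{equation}

Call $x_i$ \emph{split} if it is $2$--narrow and has only $12$--strands or only $23$--strands. A split arc misses a circle of integer slope in $Q_2$, which can serve as $z$ in Lemma~\ref{uncross}(2). If $x_i$ has a single strand, of type $13$, we can take $z=x_i$. So assume that no $x_i$ is of either kind or equals a $\delta_j$. We derive a contradiction in six steps. We may exchange the indices $1$ and $3$ of the disks, and we may reverse the sequence while reflecting the sphere.

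\emph{Step 1: there is no jump in $Q_2$.} Suppose that $x_0,x_1$ jump, with legs $\ell_0,\ell_1$ from hole $1$ of slopes $1,-1$. Put $\ell_3=\mu(\ell_0)$. Call $x_0$ or $x_1$ \emph{long} if it also has a fold of slope $0$, and call $x_3$ long if $x_0$ is. An arc that is not long has a non-integer $1$--slope, since it is not split.

Suppose that $x_2$ misses $D_1$. If $x_1$ or $x_3$ is long, it connects both marked points of $D_2$ to hole $1$. This leaves room only for one leg of $x_2$ in $Q_2$, so $x_2$ is split. Otherwise $x_0,x_1$ have strands of type $13$ or $11$, and there are no strands of type $22$ or $33$. Then $x_2$ has only $23$--strands, which excludes type $11$, and it has two $2$--slopes. Comparing with $\ell_1$ and $\ell_3$ by (R1), its folds in $Q_2$ are just two legs. So it has a single loop in $Q_3$. By (R1), $x_1$ and $x_3$ are $3$--narrow with the slope of that loop. Then $x_0,x_1$ jump in $Q_3$, although their common endpoint is in $D_2$.

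So all $x_i$ meet $D_1$. We may assume that the $1$--slopes of $x_0,x_1$ lie in $[0,1]$. Those of $x_2$ lie in $[1,2]$, since otherwise (R1) would leave $x_1$ or $x_3$ with a single leg in $Q_1$, making it split.

Suppose that $x_2$ has $12$--strands. Compare them with $\ell_1$ and $\ell_3$ by (R2). A strand of $1$--slope $>1$ has $2$--slope $\le-1$, and one of $1$--slope $<2$ has $2$--slope $\ge0$. By (R1), these strands lie on folds at both ends. By connectedness and symmetry, we may assume that $x_2$ has only $12$--strands, all of $1$--slope $1$. As it is not split, it has the $2$--slopes $0$ and $1$. Its folds of slope $0$ cannot be nested with $\ell_3$, so it shares the endpoint of $\ell_3$. Then (R1) shows that $x_3$ is not long. Thus $x_3$ has a $1$--slope in $(2,3)$, contrary to (R1).

So $x_2$ has no $12$--strands. By symmetry, assume that it has a $1$--slope $\sigma<2$. By (R1), $x_3$ is $1$--narrow. Hence it is long, and has a loop from hole $2$ in $Q_1$. This forces $\sigma\ne1$, so in the same way $x_1$ is $1$--narrow and long. Now $x_0,x_1$ have $1$--slopes $0,1$, and their folds of $2$--slope $0$ contradict (R2) and (R3).

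\emph{Step 2: there are no $11$-- or $33$--strands.} Suppose that $x_0$ has an $11$--strand. Then it has a non-integer $1$--slope and all $x_i$ meet $D_1$, so \eqref{big} applies. Each of $x_1,x_2$ has only $12$--strands or only $13$--strands, and at least two of them. Hence both are $1$--narrow, and by (R4) their strands have the same type $1k$. Each has two $k$--slopes, since an arc that is narrow at both ends has a single strand. All strands of $x_1$ precede those of $x_2$. By (R1) and (R2), they have legs of $k$--slopes $n+1,n-1$ at their common endpoint, and both have folds of slope $n$. This contradicts (R3).

By (R5) and Step~1, we may now assume that $x_0$ misses $D_2$ or is $2$--narrow of slope $0$. It has a $13$--strand, since it is not split. So only strands of types $12$, $23$ and $13$ occur.

\emph{Step 3: some $x_i$ has no $13$--strand.} Otherwise choose one on each arc, periodically. The increments of the $1$--slope add up to $2$, and so do those of the $3$--slope. By (R2), they are never both positive at the same step. So we may assume that the first increments are $2,0,0$. In particular, the $1$--slopes are integers.

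In a jump, the two legs lie on the first and last strands. The slopes at the other end cannot be equal integers, since these two strands would then be joined by a loop. Thus the increment of the $3$--slope is not $2$ at the last two steps. Its increments must therefore be $0,1,1$, with integer slopes, and the first step is impossible for the same reason.

\emph{Step 4: $x_0$ meets $D_2$.} Otherwise $x_0$ has only $13$--strands, and at least two. We may assume that it has the two $1$--slopes $0,1$, and that $x_1$ has no $13$--strand. If $x_1$ missed $D_1$, then (R4) in $Q_3$ would make it split. So, by (R4), the common endpoint is in $D_1$ and $x_1$ has a single $12$--strand, which lies on a passage in $Q_2$. By (R4) again, $x_0$ and $x_1$ are $3$--narrow, of slope $0$, say. The arc $x_0$ has a loop in $Q_3$.

If $x_2$ has no $13$--strand, the same reasoning applies to $x_2,x_3$. Then both slopes increase from the passage of $x_1$ to that of $x_2$, contrary to (R2). If $x_2$ has a $13$--strand, comparison with $x_1$ and $x_3$ by (R1) shows that it lies on a leg of $3$--slope $1$. By (R2) and (R1), its $1$--slope is an integer $\ge3$. So it is the only strand of $x_2$, which was excluded.

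Thus $x_0$ is $2$--narrow. By connectedness and symmetry, it has a passage in $Q_1$, of slope $1/2$.

\emph{Step 5: some $x_i$ misses $D_1$.} Otherwise \eqref{big} holds. By Step~3, the folds of $x_1,x_2$ in $Q_1$ do not all come from hole $3$. If they come from different holes, we may assume that $x_1$ has a single leg from hole $2$, and $x_2$ one from hole $3$. Then $x_1$ has a passage in $Q_2$. By (R2), the $3$--slope of the $13$--strand of $x_2$ exceeds that of a $13$--strand of $x_0$ by at least $2$. But comparison of both with the $23$--strand of $x_1$ bounds the difference by $1+1/2$.

So all these folds come from hole $2$, and all $12$--strands of $x_1$ precede those of $x_2$. If one of the two arcs had two integer $2$--slopes on these strands, (R1), (R2) and Step~1 would make the other split. Hence both have passages in $Q_2$, necessarily of slope $-1/2$.

By (R2), the $3$--slope does not increase from a passage of $x_1$ to one of $x_2$. So it increases by one from each $13$--strand of $x_0$ to each passage of $x_1$, and likewise from $x_2$ to $x_3$. By (R1), these strands lie on legs, and all $x_i$ share an endpoint in $D_3$. In particular, $x_1,x_2$ do not jump in $Q_1$.

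We can now describe $x_{-1}$, $x_0$ and $x_1$. Each starts at this endpoint, makes one passage, and then has only $12$--strands joined by folds. All their folds in $Q_2$ have slope $0$, so they go to or around the same point $p_2$. The arcs $x_{-1},x_1$ are $1$--narrow of slopes $0,1$; let $p_1,q_1$ be the corresponding points.

If $x_{-1}$ has a fold in $Q_2$, the center of the nested folds at $p_2$ precedes the $12$--strand of $x_0$ of $1$--slope $1/2$. If $x_1$ has one, the center follows that strand. So we may assume that $x_{-1}$ has none, and thus ends at $p_1$. Then $x_0,x_1$ end at $q_1,p_2$ in some order. Since $\delta\equiv\delta_2\pmod2$, exactly one $m_i$ in a period is odd, contrary to Lemma~\ref{trace}(1).

\emph{Step 6.} We may now assume that $x_1$ misses $D_1$. It has only $23$--strands, with two $2$--slopes. If $x_2$ missed $D_3$, it would have only $12$--strands with two $2$--slopes, contrary to (R4). So all $x_i$ meet $D_3$. By Step~5 with the indices exchanged, $x_0$ has no passage in $Q_3$. By (R4), $x_0$ has a single $12$--strand and shares its endpoint in $D_2$ with $x_1$. Both arcs are $3$--narrow, of slope $0$, say, and $x_1$ has a loop in $Q_3$.

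Apply (R5) to the integer $1$ in $Q_3$. If $x_2$ were $3$--narrow of slope $1$, its folds would come from hole $2$, and (R2) and Step~1 would make it split. The loop of $x_1$ prevents a jump of $x_1,x_2$. So $x_2,x_3$ jump, and each has a single $13$--strand. By (R4) in $Q_2$, the arc $x_2$ also has a single $12$--strand.

Thus both $x_0$ and $x_2$ run from $D_2$ once through $D_1$ to $D_3$, which gives $|m_0|=|m_2|=3$. The arcs $x_1$ and $\delta_2$ lie in a disk with three marked points, so $|m_1|=i(x_1,\delta_2)\ge2$. This contradicts Lemma~\ref{trace}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
The listed manifolds admit such trisections by Example~\ref{known}. Conversely, let $X$ be given by a $3$--circuit. If all $\delta_j$ are trivial, Lemma~\ref{uncross}(1) applies. If one is essential and separating, Lemma~\ref{sep} applies. If one is trivial and the others are non-separating, Lemma~\ref{nonsep} applies. In the remaining case, Lemmas~\ref{theta} and \ref{uncross} either show that $X$ is standard or replace $K$ by a non-separating simple curve, and then Lemma~\ref{nonsep} applies.

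So $X$ is standard. A surgery along a loop raises the Euler characteristic by two, and a sum with $\pm\CP$ raises it by one. Since $\chi(X)=2$, the manifold $X$ is $S^4$, or is obtained from $S^1\times S^3$ by one surgery or by two such sums.
\end{proof}

The proof uses the invariant slope $y$ throughout. For a simplified $(3,0)$--trisection there need be no such slope, and that case remains open.

\section{Corollaries and examples}\label{s4}

\begin{cor}
A closed connected oriented $4$--manifold that is not simply connected admits a simplified trisection of genus three if and only if it is one of the following:
\begin{enumerate}
\item $L_n$ or $L_n'$, with $n\ge2$;
\item $(S^1\times S^3)\sharp(S^2\times S^2)$;
\item a connected sum of three manifolds chosen from $S^1\times S^3$ and $\pm\CP$, at least one of which is $S^1\times S^3$.
\end{enumerate}
\end{cor}

\begin{proof}
The trisection has type $(3,k)$ with $k\ge1$. For $k=1$, use Theorem~\ref{main}. For $k\ge2$, it is a connected sum of trisections of genus one \cite{MSZ}, which gives (3). All the listed manifolds are realized in \cite{BS2}.
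\end{proof}

\begin{cor}
A rational homology $4$--sphere with a simplified trisection of genus at most five is diffeomorphic to $L_n$ or $L_n'$ for some $n\ge1$. In particular, a homotopy $4$--sphere with such a trisection is diffeomorphic to $S^4$.
\end{cor}

\begin{proof}
Since $\chi=2$, we have $g=3k$. Genus zero gives $S^4$, and genus three is covered by Theorem~\ref{main}.
\end{proof}

For example, a manifold that is homeomorphic to $L_n$, $n\ge2$, but diffeomorphic to neither $L_n$ nor $L_n'$, has no simplified trisection of genus less than six.

\end{document}
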